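\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\Ind}{\mathsf{Ind}^{a}}
\newcommand{\Pro}{\mathsf{Pro}^{a}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Rees}{\mathsf{Rees}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Index}{\mathsf{Index}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
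\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{Uniqueness of the $A_\infty$-Structure of the Index Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a Tate object in an exact category has an index in algebraic $K$-theory. Braunling, Groechenig and Wolfson built an $A_\infty$-structure on the index out of lattices, and proved that it agrees with the one obtained by looping. We show that the space of all natural $A_\infty$-structures on the index is contractible. This holds for $n$-Tate objects, elementary or not, in arbitrary exact categories. Moreover, every natural pointed map from automorphisms to $K$-theory is an integer multiple of the index. For categories linear over a ring $R$, the failure of these statements is measured exactly by the Nil-terms of $R$. As an application, we represent the index map by an ordinary functor to an enlargement of Quillen's $Q$-construction.
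\end{abstract}

\maketitle

\section{Introduction}

Consider a local field $F$ with integers $O$ and residue field $k$. A matrix $g\in\GL_r(F)$ moves the lattice $O^r$ to a commensurable one, and the formal difference of the two lattices is a point of the $K$-theory space $K_k$. This point, the index of $g$, is additive in $g$ up to coherent homotopy. The same holds with $F^r$ replaced by an elementary Tate object $V$ in an idempotent complete exact category $\C$, so that there is a map of $A_\infty$-spaces
\begin{equation}\label{eq:intro}
\Index\colon\Aut(V)\longrightarrow K_{\C}.
\end{equation}

The coherent homotopies have been constructed in several ways. Saito \cite{Sai14} obtains them from his delooping theorem \cite{Sai15}. Braunling, Groechenig and Wolfson \cite{BGWindex} obtain them by looping a map $B\Aut(V)\to BK_{\C}$ defined with flags of lattices, and show that the result agrees with Saito's up to sign. In \cite{BGWsegal} they construct a map of Segal spaces $B_\bullet\Aut(V)\to K_{S_\bullet(\C)}$. The main theorem of that paper says that it encodes the same $A_\infty$-structure again.

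We prove that \emph{all} natural constructions agree, and that the coherent homotopies are determined by the underlying map \eqref{eq:intro}. We also remove the hypotheses on $\C$ and $V$, and allow $n$-Tate objects, such as vector spaces over $n$-dimensional local fields. Let $\Kb_{\C}$ be the non-connective $K$-theory spectrum and put $K^{(j)}_{\C}=\Omega^\infty\Sigma^j\Kb_{\C}$. Thus $K^{(0)}_{\C}=K_{\C}$ when $\C$ is idempotent complete. ``Natural'' means natural in the pair $(\C,V)$ in the $\infty$-categorical sense (Definition \ref{def:natural}).

\begin{theorem}\label{thm:intro}
Fix $n\ge1$. Let $\C$ range over all exact categories, and $V$ over all $n$-Tate objects in $\C$.
\begin{enumerate}
\item[(a)] Every natural pointed map $\Aut(V)\to K^{(n-1)}_{\C}$ admits a natural $A_\infty$-structure, and the space of such structures is contractible.
\item[(b)] The space of natural $A_\infty$-maps $\Aut(V)\to K^{(n-1)}_{\C}$ is equivalent to $K_{\Zb}$, with the index map corresponding to $[\Zb]$. For $n=1$ the equivalence is evaluation at the automorphism $t$ of $\Zb((t))$.
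\end{enumerate}
In particular, every natural pointed map is homotopic to a unique integer multiple of the index. The same statements hold if one restricts to idempotent complete $\C$, to elementary $V$, or both.
\end{theorem}

So two natural constructions can be compared by computing one integer. In Subsection \ref{sub:compare} we recover the comparison of \cite{BGWsegal} in this way, and we give a strict model of the index map which needs no choice of lattices.

Part (a) depends on the regularity of $\Zb$. If $\C$ ranges only over the exact categories linear over a commutative ring $R$, the natural $A_\infty$-maps form the space $K_R$, and the $A_\infty$-structures on the index map form the space $(\Omega^{\infty+2}N\Kb_R)^2$ (Theorem \ref{thm:main}). Both existence and uniqueness in (a) fail over the dual numbers.

Natural transformations out of $K$-theory itself are classified by the universal properties of Blumberg--Gepner--Tabuada \cite{BGT} and Barwick \cite{Bar}, which reduce the question to the Yoneda lemma. Our difficulty is that no universal automorphism of a Tate object is available. We get around it with a rigidity theorem (Theorem \ref{thm:rigid}): for \emph{any} functor $\Phi$ from exact categories to spectra,
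\[
\map(\Phi\circ\Tate,\Sigma\Kb)\simeq\map(\Phi,\Kb).
\]
The proof rests on a Rees construction which turns the lattices of $V$ into a single Tate object specializing both to $V$ and to $V((t))$.

Two ideas in this proof come from elsewhere. The plan of showing that a one-sided inverse is two-sided by exchanging two variables goes back to Atiyah's proof of Bott periodicity \cite{Ati}. Our category of weak lattices imitates, for exact categories, the lattice--Tate sequence of Calm\`es et al.\ \cite[Appendix A]{Nine}. Among related results, which we do not use, Efimov \cite[Theorem 4.3]{Efi} describes morphisms of localizing motives by means of functor categories and Calkin categories, and Gorchinskiy and Osipov \cite{GO} prove a universal property of the higher Contou-Carr\`ere symbol. We do not treat Tate objects in stable $\infty$-categories \cite{Hen,Hel}.

\section{Preliminaries}

Spaces and spectra form $\infty$-categories, as in \cite{HTT,HA}. We write $\Sb[X]=\Sigma^\infty_+X$. Fix a commutative ring $R$. Let $\Ex$ be the $(2,1)$-category of essentially small $R$-linear exact categories, $R$-linear exact functors and natural isomorphisms. For $R=\Zb$ linearity is no condition. Let $\Ex^{\ic}\subset\Ex$ consist of the idempotent complete categories, and let $\C^{\ic}$ be the idempotent completion of $\C$. The spectrum of natural transformations between two functors $\Ex\to\Sp$, formed in a larger universe, is denoted by $\map(-,-)$.

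\medskip
\paragraph{\bf Exact Categories and Tate Objects}
Our references are \cite{Buh} and \cite{BGWtate}. We bound the size of all Ind- and Pro-diagrams by a fixed infinite cardinal $\kappa$. A \emph{lattice} in an object $V$ of $\Ind(\Pro(\C))$ is an admissible sub-object $L$ with $L\in\Pro(\C)$ and $V/L\in\Ind(\C)$. The objects having a lattice form the exact category $\elTate(\C)$. Equivalently, they are the colimits of directed diagrams of admissible monics in $\Pro(\C)$ with cokernels in $\C$. One sets $\Tate(\C)=\elTate(\C)^{\ic}$. The \emph{$n$-Tate objects} are the objects of $\Tate^n(\C)$, and the elementary ones are those of $\elTate(\Tate^{n-1}(\C))$. We write $\Gr(V)$ for the poset of lattices in $V$.

\begin{theorem}[{\cite[\S\S3--6]{BGWtate}, \cite[\S2]{BGWrel}}]\label{thm:tate}
Let $\C$ be idempotent complete and $V\in\elTate(\C)$.
\begin{enumerate}
\item[(a)] The sub-categories $\C$, $\Ind(\C)$ and $\Pro(\C)$ of $\elTate(\C)$ are fully exact and closed under extensions. Every exact sequence $X\into P\onto P''$ in $\Pro(\C)$ with $X\in\C$ maps to an exact sequence in $\C$ by a morphism which is the identity on $X$.
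\item[(b)] An inclusion between lattices of $V$ is an admissible monic with cokernel in $\C$. The poset $\Gr(V)$ is directed and co-directed.
\item[(c)] A map from an object of $\Pro(\C)$ to $V$ factors through a lattice. A map from $V$ to an object of $\Ind(\C)$ vanishes on a lattice.
\item[(d)] For any exact category $\D$, an exact sequence in $\Ind(\D)$ is the colimit of an admissible Ind-diagram of exact sequences in $\D$. Its outer terms may be obtained from given presentations by cofinal re-indexing. The dual statement holds for $\Pro(\D)$.
\end{enumerate}
\end{theorem}

Given a presentation $V=\varinjlim_iL_i$ by lattices $L_i=\varprojlim_jX_{ij}$, the $L_i$ are cofinal in $\Gr(V)$ and the kernels of the maps $L_i\onto X_{ij}$ are coinitial. Hence
\begin{equation}\label{eq:present}
V\cong\varinjlim_{L'\in\Gr(V)}\ \varprojlim_{L\subset L'}L'/L,
\end{equation}
and $\Gr(V)$ can be replaced in such formulas by a sub-poset of size at most $\kappa$. It also follows that, for $u\colon\C\to\D$ in $\Ex^{\ic}$, the lattices $uL$ are cofinal and coinitial in $\Gr(uV)$.

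For an exact sequence $V'\into V\onto V''$ in $\elTate(\C)$, an \emph{exact triple} is a triple of lattices on which it restricts to an exact sequence $L'\into L\onto L''$.

\begin{lemma}\label{lem:triples}
Let $\C$ be idempotent complete. Any three lattices in $V'$, $V$ and $V''$ are contained in the terms of an exact triple, and contain the terms of another.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:tate}(d) with $\D=\Pro(\C)$, starting from presentations of $V'$ and $V''$ by lattices. The middle terms are lattices by the $3\times3$-lemma. By (c), one of the resulting exact triples contains the given lattices. Now write this triple as the limit of an admissible Pro-diagram of exact sequences in $\C$. The kernels of the projections are exact triples, again by the $3\times3$-lemma. The quotients by the given lattices lie in $\C$, so the three quotient maps factor through a common projection. Its kernel is the second triple.
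\end{proof}

\paragraph{\bf Algebraic $K$-Theory}
We use the following properties of $\Kb\colon\Ex\to\Sp$.
\begin{enumerate}
\item[(K1)] It preserves finite products and filtered colimits, and satisfies the Additivity Theorem. It inverts exact functors which induce an equivalence of bounded derived categories up to direct summands, such as $\C\to\C^{\ic}$ \cite{Sch06}.
\item[(K2)] Let $\C\subset\D$ be closed under extensions. Suppose that for each admissible epic $Y\onto Z$ of $\D$ with $Z\in\C$ there is a map $X\to Y$ such that $X\to Z$ is an admissible epic of $\C$. Then $D^b(\C)\to D^b(\D)$ is fully faithful \cite[Theorem 12.1]{Kel}. If also every object of $\D$ is the cokernel of an admissible monic of $\D$ between objects of $\C$, then $\Kb_{\C}\simeq\Kb_{\D}$ by (K1).
\item[(K3)] Let $\C$ be idempotent complete. Then $\Kb_{\Ind(\C)}\simeq0\simeq\Kb_{\Pro(\C)}$, and $\C\to\Ind(\C)\to\Ind(\C)/\C$ induces a fibre sequence. The functor $\pi\colon\elTate(\C)\to\Ind(\C)/\C$, $V\mapsto V/L$, induces an equivalence. See \cite{Sch04,Sai15}, and \cite{BGWindex} for arbitrary $\kappa$.
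\item[(K4)] Let $N\Kb_R$ be the fibre of the map $\Kb_{R[x]}\to\Kb_R$ given by $x\mapsto0$. Multiplication by $x$ is an automorphism of the base change functor from $R$ to $R[x^{\pm1}]$, and so defines $\alpha\colon\Sb[B\Zb]\otimes\Kb_R\to\Kb_{R[x^{\pm1}]}$. The Bass--Heller--Swan theorem says that $\alpha$ is the inclusion of a direct summand with complement $N\Kb_R^{\oplus2}$ \cite[Theorem 0.1]{LS}. If $R$ is regular Noetherian, then $N\Kb_R\simeq0$ \cite{Qui,Sch06}.
\end{enumerate}

\begin{lemma}\label{lem:ic}
For every $\Phi\colon\Ex\to\Sp$, restriction to $\Ex^{\ic}$ does not change $\map(\Phi,\Kb)$.
\end{lemma}

\begin{proof}
Idempotent completion is left adjoint to the inclusion of $\Ex^{\ic}$. Therefore restriction is left adjoint to precomposition with $(-)^{\ic}$. Now use $\Kb\simeq\Kb\circ(-)^{\ic}$.
\end{proof}

For an $R$-algebra $A$, the split exact category $\Free(A)$ of finitely generated free right $A$-modules corepresents the groupoid of objects with an $A$-action. In particular $X\in\C$ induces a map $X_*\colon\Kb_R\to\Kb_{\C}$. We write $\C^\times$ for the groupoid of isomorphisms in $\C$. For a group $G$, the Yoneda lemma gives
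\begin{equation}\label{eq:yoneda}
\map\big(\Sb[\Fun(BG,-)^\times],\Kb\big)\simeq\Kb_{R[G]}.
\end{equation}

\paragraph{\bf Natural Maps}
Fix $n\ge1$, and let $U(\C)$ be the category of $n$-Tate objects or that of elementary $n$-Tate objects. The pairs $(\C,V)$ with $V\in U(\C)$ form the left fibration over $\Ex$ classified by $U(-)^\times$. A morphism $(\C,V)\to(\D,W)$ is a functor $u$ in $\Ex$ with an isomorphism $uV\cong W$. Both $\Aut(V)$ and $K^{(n-1)}_{\C}$ are functors from pairs to group-like $A_\infty$-spaces.

\begin{definition}\label{def:natural}
Let $\Ac$ be the space of natural transformations $\Aut(V)\to K_{\C}^{(n-1)}$ of functors to $A_\infty$-spaces. Let $\Mc$ be the space of natural transformations between the underlying functors to pointed spaces. The \emph{space of natural $A_\infty$-structures} on a point of $\Mc$ is the fibre of $\Ac\to\Mc$ over it. Finally, let $\Gc$ be the space of natural transformations $U(\C)^\times\to K^{(n)}_{\C}$ of functors from $\Ex$ to spaces.
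\end{definition}

For $n=1$ and idempotent complete $\C$, a point of $\Ac$ is a natural map of reduced Segal spaces $B_\bullet\Aut(V)\to K_{S_\bullet(\C)}$. In general, delooping \cite[\S5.2.6]{HA} identifies $\Ac$ with the space of natural pointed maps $B\Aut(V)\to K_{\C}^{(n)}$, and $\Ac\to\Mc$ with restriction along $\Sigma\Aut(V)\to B\Aut(V)$. We regard $B\Aut(V)$ as the component of $V$ in $U(\C)^\times$. A point $\phi\in\Gc$ then gives the pointed map $W\mapsto\phi(W)-\phi(V)$. This defines a map $\Gc\to\Ac$, which we call \emph{looping}.

Left Kan extension along a left fibration is computed by colimits over the fibres. So if we put
\[
\Phi_{\Gc}(\C)=\Sb[\C^\times],\qquad
\Phi_{\Ac}(\C)=\varinjlim_{X\in\C^\times}\Sigma^\infty B\Aut(X),\qquad
\Phi_{\Mc}(\C)=\varinjlim_{X\in\C^\times}\Sigma^\infty\Sigma\Aut(X),
\]
then, compatibly with the maps between the three spaces,
\begin{equation}\label{eq:kan}
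\mathcal{X}\simeq\Omega^\infty\map(\Phi_{\mathcal X}\circ U,\Sigma^n\Kb)\qquad\text{for }\mathcal X=\Gc,\Ac,\Mc.
\end{equation}
By Lemma \ref{lem:ic}, these spaces only depend on the restriction of $U$ to $\Ex^{\ic}$. We may therefore adopt the following convention. \emph{From now on, $T$ denotes one of the functors $\C\mapsto\elTate(\C^{\ic})$ and $\C\mapsto\Tate(\C^{\ic})$, and $U$ denotes a composite of $n$ such functors.}

\medskip
\paragraph{\bf The Index Map}
A $\Zb$-action is a functor out of $B\Zb$. As $B\Zb$ is a circle, an action on an object of a $(2,1)$-category is just an auto-equivalence $\sigma$. An equivariant morphism is a morphism $f$ with an isomorphism $f\sigma\cong\sigma f$. For trivial actions, this is a morphism with an automorphism.

Our basic example is
\[
\lambda_{\C}\colon\C\to T\C,\qquad X\mapsto X((t))=\varinjlim_{j'\to-\infty}\ \varprojlim_{j\to\infty}\ \bigoplus_{j'\le i<j}Xt^i,
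\]
made equivariant for the trivial actions by the automorphism $t$. For $\Phi\colon\Ex\to\Sp$ it induces a map $\Sb[B\Zb]\otimes\Phi\to\Phi T$. Let $s\colon\Sigma\Sb\to\Sb[B\Zb]$ be the fibre of $\Sb[B\Zb]\to\Sb$, normalized to split the projection to $\Sigma^\infty B\Zb=\Sigma\Sb$. Restricting along $s$ gives
\[
\beta_\Phi\colon\Sigma\Phi\to\Phi T.
\]
This is natural in $\Phi$: for $\psi\colon\Phi\to E$ we have
\begin{equation}\label{eq:betanat}
\psi_T\circ\beta_\Phi\simeq\beta_E\circ\Sigma\psi.
\end{equation}

The next statement is a form of the familiar identity $\partial(t\cdot a)=\pm a$. We prove it in the Appendix.

\begin{proposition}\label{prop:beta}
The map $\beta_{\Kb}\colon\Sigma\Kb\to\Kb T$ is an equivalence.
\end{proposition}

Iterating gives an equivalence $\beta^n\colon\Sigma^n\Kb\to\Kb U$. It is obtained from the action of $\Zb^n$ on $X((t_1))\cdots((t_n))$ by restricting along $s^{\otimes n}\colon\Sigma^n\Sb\to\Sb[B\Zb^n]$.

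\begin{definition}\label{def:index}
The \emph{index map} is the point $V\mapsto(\beta^n)^{-1}[V]$ of $\Gc$, or its image in $\Ac$ or $\Mc$.

Given $\phi\in\Ac$, evaluate it at $V=R((t_1))\cdots((t_n))$ and restrict to the subgroup $\Zb^n$ generated by the $t_i$. This gives a map $\Sb[B\Zb^n]\to\Sigma^n\Kb_R$. Its restriction along $s^{\otimes n}$ is the \emph{degree} $\deg(\phi)\in K_R$. For $n=1$ we have $\deg(\phi)=\phi(t)$.
\end{definition}

We will see in Subsection \ref{sub:compare} that this index map extends that of \cite{BGWindex,BGWsegal}. Its target has to involve $\C^{\ic}$: if $X\in\C$ splits as $Y\oplus Y'$ in $\C^{\ic}$, then the automorphism $t\oplus1$ of $X((t))$ has index $[Y]$.

\section{Uniqueness of the $A_\infty$-Structure}

\subsection{A Rees Construction for Lattices}
In the next three paragraphs $\C$ is idempotent complete. All categories and functors constructed there are natural in $\C\in\Ex^{\ic}$.

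\subsubsection{Weak Lattices}
Give the category of arrows in $\elTate(\C)$ the termwise exact structure. Let $\Lat(\C)$ be the full sub-category of lattice inclusions $L\into V$. It is closed under extensions, by the five lemma, the $3\times3$-lemma \cite[Corollaries 3.2 and 3.6]{Buh} and Theorem \ref{thm:tate}(a). For $L\subset L'$, the quotient of $(L'\to V)$ by $(L\to V)$ is $(L'/L\to0)$. We enlarge $\Lat(\C)$ so as to contain these quotients.

\begin{definition}
An arrow $f\colon P\to V$ is a \emph{weak lattice} if there is a map $h\colon P\to X$ with $X\in\C$ such that $(f,h)\colon P\to V\oplus X$ is a lattice. Let $\Lat^+(\C)$ be the full sub-category of weak lattices. We embed $\C$ in it by $X\mapsto(X\to0)$.
\end{definition}

\begin{lemma}\label{lem:weak}
Weak lattices are closed under extensions, and $\Kb_{\Lat^+(\C)}\simeq0$.
\end{lemma}

\begin{proof}
Consider an exact sequence of arrows $e'\into e\onto e''$, written as
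\[
(P'\to V')\into(P\to V)\onto(P''\to V'').
\]
Suppose that $h'\colon P'\to X'$ and $h''\colon P''\to X''$ exhibit $e'$ and $e''$ as weak lattices. Then $P'\into P\onto P''$ is exact in $\Pro(\C)$. Push it out along $h'$ and apply Theorem \ref{thm:tate}(a). We get a morphism from $P'\into P\onto P''$ to an exact sequence $X'\into X\onto Y$ in $\C$, with first component $h'$. Together with $h''$, it gives an exact sequence of arrows
\begin{equation}\label{eq:ext}
(P'\to V'\oplus X')\into(P\to V\oplus X\oplus X'')\onto(P''\to V''\oplus Y\oplus X'').
\end{equation}
The first term is a lattice. So is the third, being an extension of the lattice $(P''\to V''\oplus X'')$ by the lattice $(0\to Y)$. Hence the middle term $\tilde e$ is a lattice, and $e$ is a weak lattice.

If $e''$ is a lattice, we may take $X''=0$. The composite $\tilde e\to e\to e''$ is then the epic in \eqref{eq:ext} followed by the quotient by $(0\to Y)$. Both are admissible epics of $\Lat(\C)$. This is the first hypothesis of (K2) for $\Lat(\C)\subset\Lat^+(\C)$. The second holds because of the exact sequences
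\[
(0\to X)\into(P\to V\oplus X)\onto(P\to V).
\]
So $\Kb_{\Lat^+(\C)}\simeq\Kb_{\Lat(\C)}$. Finally, apply additivity to
\[
(L\to L)\into(L\to V)\onto(0\to V/L).
\]
It shows that the identity of $\Kb_{\Lat(\C)}$ factors through $\Kb_{\Pro(\C)}\oplus\Kb_{\Ind(\C)}$, which vanishes by (K3).
\end{proof}

\subsubsection{Sequences}\label{subsub:seq}
For an exact category $\D$, let $\Seq(\D)$ be the category of families $e=(e_i)_{i\in\Zb}$ of objects which are zero for $i\ll0$ and equal to a fixed object $e_\infty$ for $i\gg0$. There are no maps between the $e_i$. Morphisms are families of morphisms which are constant for $i\gg0$, and exactness is termwise. For an extension-closed $\D'\subset\D$, let $\Seq(\D,\D')$ be the extension-closed sub-category where $e_\infty\in\D'$. The group $\Zb$ acts on both categories by $(\sigma e)_i=e_{i+1}$.

\begin{definition}
Put $\Rees(\C)=\Seq(\Lat^+(\C),\C)$. For an object $e$ with terms $e_i=(P_i\to V_i)$, set
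\[
p(e)=e_\infty\in\C,\qquad q(e)=\bigoplus_iV_i\in T\C.
\]
\end{definition}

The sum is finite, because $V_i=0$ for $|i|\gg0$. The functors $p$ and $q$ are exact. We make them equivariant, for the trivial actions on their targets, by the equality $p\sigma=p$ and by the isomorphism $q\sigma\cong q$ which moves the summand in position $i$ to position $i+1$.

\begin{lemma}\label{lem:p}
The functor $p$ induces an equivalence $\Kb_{\Rees(\C)}\simeq\Kb_{\C}$.
\end{lemma}

\begin{proof}
The objects and morphisms which vanish for $i<-N$ and are constant for $i\ge N$ form a category equivalent to $\Lat^+(\C)^{2N}\times\C$, on which $p$ is the last projection. The union of these categories is $\Rees(\C)$. Apply (K1) and Lemma \ref{lem:weak}.
\end{proof}

\subsubsection{The Rees Functor}
Let $V\in\elTate(\C)$. Order the set $\Gr(V)\times\Zb$ by declaring $(L,j)\le(L',j')$ if $L\subset L'$ and $j\ge j'$. This poset is directed and co-directed. Define a diagram $\Lambda$ on it, with values in $\Seq(\Lat^+(\C))$, by
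\[
\Lambda(L,j)_i=\begin{cases}0&i<j,\\(L\to V)&i\ge j.\end{cases}
\]
The transition maps are admissible monics, with cokernels
\begin{equation}\label{eq:quot}
\big(\Lambda(L',j')/\Lambda(L,j)\big)_i=\begin{cases}0&i<j',\\(L'\to V)&j'\le i<j,\\(L'/L\to0)&i\ge j.\end{cases}
\end{equation}
These cokernels lie in $\Rees(\C)$. We set
\[
\theta(V)=\varinjlim_b\ \varprojlim_{a\le b}\ \Lambda(b)/\Lambda(a).
\]
For $a\le b\le c$ the sequence $\Lambda(b)/\Lambda(a)\into\Lambda(c)/\Lambda(a)\onto\Lambda(c)/\Lambda(b)$ is exact. Hence the inner limits are admissible Pro-objects, and the maps between them are admissible monics with cokernels in $\Rees(\C)$. The size bound is met as in \eqref{eq:present}. So $\theta(V)$ is an elementary Tate object in $\Rees(\C)$.

\begin{proposition}\label{prop:rees}
This construction defines an exact functor $\theta\colon T\C\to T\Rees(\C)$, natural in $\C\in\Ex^{\ic}$, and equivariant for the trivial action on $T\C$. There are natural equivariant isomorphisms
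\[
T(p)\circ\theta\cong\id_{T\C},\qquad T(q)\circ\theta\cong\lambda_{T\C},
\]
where $\id_{T\C}$ carries the identity automorphism and $\lambda_{T\C}$ carries the automorphism $t$.
\end{proposition}

\begin{proof}
Exact functors and natural isomorphisms extend uniquely to idempotent completions, so it is enough to consider elementary objects.

\emph{Functoriality.} Let $f\colon V\to W$ be a morphism. By Theorem \ref{thm:tate}(b) and (c), each lattice $L'\subset V$ is mapped into a lattice $M'\subset W$, and for each lattice $M\subset M'$ there is a lattice $L\subset L'$ which is mapped into $M$. For such lattices and all $j\ge j'$, the map $f$ induces
\[
\Lambda(L',j')/\Lambda(L,j)\to\Lambda(M',j')/\Lambda(M,j).
\]
These maps commute with all transition maps. They therefore define a morphism $\theta(f)$ of Ind-Pro-objects which is independent of the choices. Choosing lattices adapted to several morphisms at once shows that $\theta$ is an $R$-linear functor.

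\emph{Exactness.} Let $V'\into V\onto V''$ be exact. By Lemma \ref{lem:triples}, the exact triples form a directed and co-directed poset, with cofinal and coinitial image in each of the three Grassmannians. We can thus compute $\theta(V')$, $\theta(V)$ and $\theta(V'')$ using this one poset. The corresponding quotients \eqref{eq:quot} form exact sequences, by the $3\times3$-lemma. So $\theta(V')\to\theta(V)\to\theta(V'')$ is presented by a levelwise exact sequence of admissible diagrams, and is exact.

\emph{Naturality.} For $u\colon\C\to\D$, applying $u$ to the diagram defining $\theta(V)$ gives the restriction of the diagram defining $\theta(uV)$ along $\Gr(V)\to\Gr(uV)$. This map has cofinal and coinitial image, so $u\theta(V)\cong\theta(uV)$. These re-indexing isomorphisms are compatible with composition of functors and with natural isomorphisms.

\emph{Equivariance.} We have $\sigma\Lambda(L,j)=\Lambda(L,j-1)$. Re-indexing the diagram in the variable $j$ thus gives an isomorphism $\theta(V)\cong T(\sigma)\theta(V)$. It commutes with the maps $\theta(f)$ and with the preceding isomorphisms, which do not involve $j$.

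\emph{The two specializations.} The functor $p$ sends \eqref{eq:quot} to $L'/L$. So $T(p)\theta(V)\cong V$ by \eqref{eq:present}, and re-indexing in $j$ induces the identity. The functor $q$ sends \eqref{eq:quot} to $\bigoplus_{j'\le i<j}V$. Labelling the summand in position $i$ by $t^i$, we get $T(q)\theta(V)\cong V((t))=\lambda_{T\C}(V)$. The equivariant structure is the composite
\[
T(q)\theta(V)\cong T(q)T(\sigma)\theta(V)\cong T(q)\theta(V).
\]
The first isomorphism preserves positions and the second raises them by one. The composite is multiplication by $t$.
\end{proof}

\subsubsection{Rigidity}

\begin{theorem}\label{thm:rigid}
For every functor $\Phi\colon\Ex\to\Sp$, precomposition with $U$ is an equivalence
\[
\map(\Phi,\Kb)\xrightarrow{\ \simeq\ }\map(\Phi U,\Kb U)\simeq\map(\Phi U,\Sigma^n\Kb).
\]
\end{theorem}

\begin{proof}
By induction and Proposition \ref{prop:beta}, we may assume that $U=T$. Write $[-,-]=\pi_0\map(-,-)$. We must show, for every shift $E$ of $\Kb$, that the first map in
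\[
[\Phi,E]\longrightarrow[\Phi T,ET]\xrightarrow{\ \beta_\Phi^*\ }[\Sigma\Phi,ET]
\]
is bijective. The composite is bijective by \eqref{eq:betanat} and Proposition \ref{prop:beta}. So it suffices to show that $\beta_\Phi^*$ is injective. Since $ET$ is again a shift of $\Kb$, we are reduced to the following claim: \emph{if $E$ is a shift of $\Kb$ and $\phi\colon\Phi T\to E$ satisfies $\phi\circ\beta_\Phi\simeq0$, then $\phi\simeq0$.}

Let $\phi\colon\Phi T\to E$ be arbitrary for the moment. Proposition \ref{prop:rees} and the naturality of $\phi$ give a commutative diagram in $\Fun(\Ex^{\ic}\times B\Zb,\Sp)$:
\[
\begin{CD}
\Phi(T\C)@=\Phi(T\C)@=\Phi(T\C)\\
@V{\id}VV @VV{\Phi(\theta)}V @VV{\Phi(\lambda_{T\C})}V\\
\Phi(T\C)@<{\Phi(Tp)}<<\Phi(T\Rees(\C))@>{\Phi(Tq)}>>\Phi(TT\C)\\
@V{\phi_{\C}}VV @VV{\phi_{\Rees(\C)}}V @VV{\phi_{T\C}}V\\
E(\C)@<{E(p)}<<E(\Rees(\C))@>{E(q)}>>E(T\C).
\end{CD}
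\]
The map $E(p)$ is an equivalence by Lemma \ref{lem:p}. Hence, equivariantly,
\[
\phi_{T\C}\circ\Phi(\lambda_{T\C})\simeq E(q)E(p)^{-1}\circ\phi_{\C}.
\]
Now $E(q)E(p)^{-1}$ is an equivariant map between functors with trivial action, that is, a map $\Sb[B\Zb]\otimes E\to ET$. Let $\gamma\colon\Sigma E\to ET$ be its restriction along $s$. The maps $\phi_{\C}$ and $\phi_{T\C}$ carry the trivial equivariant structure. Restricting the last equation along $s$ therefore gives
\begin{equation}\label{eq:key}
(\phi\circ\beta_\Phi)_T\simeq\gamma\circ\Sigma\phi\qquad\text{on }\Ex^{\ic}.
\end{equation}

The map $\gamma$ depends on neither $\Phi$ nor $\phi$. We may apply \eqref{eq:key} with $\Phi=\Sigma^{-1}E$ and $\phi=\beta_\Phi^{-1}$, which exists by Proposition \ref{prop:beta}. Then the left side and $\Sigma\phi$ are equivalences, so $\gamma$ is an equivalence.

Return to a general $\phi$. If $\phi\circ\beta_\Phi\simeq0$, then \eqref{eq:key} shows that $\phi$ is null on $\Ex^{\ic}$. It is then null on $\Ex$, by Lemma \ref{lem:ic}.
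\end{proof}

Combining the theorem with \eqref{eq:yoneda} classifies the natural invariants of group actions.

\begin{corollary}\label{cor:groups}
For every group $G$ and every $m\in\Zb$, the space of natural maps $\Fun(BG,U(\C))^\times\to K_{\C}^{(m)}$ is equivalent to $K^{(m-n)}_{R[G]}$.\qed
\end{corollary}

\begin{example}
Take $R=\Zb$, $G=\Zb^{n+1}$ and $m=-1$. The natural $\Omega K_{\C}$-valued invariants of commuting automorphisms $g_0,\dots,g_n$ of an $n$-Tate object are classified up to homotopy by $K_{n+1}(\Zb[x_0^{\pm1},\dots,x_n^{\pm1}])$. By (K4), the classes killed by each substitution $x_i\mapsto1$ are the integer multiples of the symbol $\{x_0,\dots,x_n\}$. So an invariant which becomes null whenever one of the $g_i$ is set to the identity is a multiple of $(\beta^n)^{-1}\{g_0,\dots,g_n\}$. This is a $K$-theoretic counterpart of the universal property in \cite{GO}.
\end{example}

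\subsection{The Classification of Natural Maps}
Theorem \ref{thm:rigid} removes the Tate objects from \eqref{eq:kan}. The functors $\Phi_{\Gc}$ and $\Phi_{\Mc}$ can then be handled by the Yoneda lemma, but $\Phi_{\Ac}$ needs one more step. Let $\Pair(\C)=\C^\times\times\C^\times$. Let $\iota\colon\Iso(\C)\to\Pair(\C)$ be the inclusion of the full sub-groupoid of pairs $(X,Y)$ such that $X$ is isomorphic to $Y$. No isomorphism is part of the data.

\begin{lemma}\label{lem:iso}
The map $\iota^*\colon\map(\Sb[\Pair],\Kb)\to\map(\Sb[\Iso],\Kb)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $E$ be a shift of $\Kb$. We construct an inverse to $\iota^*$ on homotopy classes of maps to $E$. The functors $\Pair$, $\Iso$ and $E$ preserve finite products. Naturality with respect to $\oplus\colon\C\times\C\to\C$ and the two projections therefore shows that any transformation from $\Pair$ or $\Iso$ to $\Omega^\infty E$ takes direct sums to sums, naturally in $\C$.

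For a pair $(X,Y)$ put $W=(X\oplus Y)((t))$. Since $Z((t))\oplus Z((t))\cong Z((t))$ for every $Z$, the objects $X((t))\oplus W$ and $Y((t))\oplus W$ are both isomorphic to $W$. So the formula
\[
(X,Y)\mapsto\big(X((t)),Y((t))\big)\oplus(W,W),
\]
with $\Zb$ acting by $t$ on the first summand and trivially on the second, defines a natural map $B\Zb\times\Pair(\C)\to\Iso(T\C)$. Let $\rho\colon\Sigma\Sb[\Pair]\to\Sb[\Iso]\circ T$ be its restriction along $s$. For $\phi\colon\Sb[\Iso]\to E$, define $r(\phi)\colon\Sb[\Pair]\to E$ by
\[
\beta_E\circ\Sigma r(\phi)\simeq\phi_T\circ\rho.
\]

On $B\Zb\times\Iso(\C)$ both summands lie in $\Iso(T\C)$, so $\phi_T$ takes their direct sum to a sum. The second summand factors through the projection to $\Iso(\C)$, so its contribution vanishes after restriction along $s$. Thus
\[
\phi_T\circ\rho\circ\Sigma\iota\simeq\phi_T\circ\beta_{\Sb[\Iso]}\simeq\beta_E\circ\Sigma\phi,
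\]
and $r(\phi)\iota\simeq\phi$. For $\chi\colon\Sb[\Pair]\to E$, the same argument in $\Pair(T\C)$ gives $(\chi\iota)_T\circ\rho\simeq\chi_T\circ\beta_{\Sb[\Pair]}\simeq\beta_E\circ\Sigma\chi$. Hence $r(\chi\iota)\simeq\chi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring and $n\ge1$.
\begin{enumerate}
\item[(a)] Looping and the degree are equivalences $\Gc\xrightarrow{\simeq}\Ac\xrightarrow{\simeq}K_R$. The index map has degree $[R]$.
\item[(b)] There is an equivalence $\Mc\simeq\Ac\times(\Omega^{\infty+1}N\Kb_R)^2$ under which the forgetful map is the inclusion of the first factor.
\end{enumerate}
In particular, the space of natural $A_\infty$-structures on the index map is $(\Omega^{\infty+2}N\Kb_R)^2$, and $\Ac\to\Mc$ is an equivalence if and only if $NK_i(R)=0$ for all $i\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:kan} and Theorem \ref{thm:rigid}, the sequence $\Gc\to\Ac\to\Mc$ is obtained by applying $\Omega^\infty$ to
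\begin{equation}\label{eq:three}
\map(\Phi_{\Gc},\Kb)\to\map(\Phi_{\Ac},\Kb)\to\map(\Phi_{\Mc},\Kb).
\end{equation}
The first term is $\Kb_R$ by \eqref{eq:yoneda}. Explicitly, $a\in K_R$ corresponds to the point $\phi_a\in\Gc$ given by $\phi_a(V)=(\beta^n)^{-1}(V_*a)$.

(a) The first projection $\Iso(\C)\to\C^\times$ has fibre $B\Aut(X)$ over $X$, and the diagonal supplies the base points. Therefore
\[
\Phi_{\Ac}(\C)\simeq\cofib\big(\Sb[\C^\times]\to\Sb[\Iso(\C)]\big).
\]
The functor $\Pair$ is corepresented by $\Free(R)\times\Free(R)$, and the diagonal by the direct sum functor. Lemma \ref{lem:iso} now gives
\[
\map(\Phi_{\Ac},\Kb)\simeq\fib\big(\Kb_R\oplus\Kb_R\xrightarrow{+}\Kb_R\big).
\]
Looping is the map $a\mapsto(-a,a)$, which is an equivalence onto this fibre.

Next we compute the degree of the looping $W\mapsto\phi_a(W)-\phi_a(V)$ of $\phi_a$. The constant term vanishes after restriction along $s^{\otimes n}$. The map $W\mapsto W_*a$ restricts to $\beta^n(a)$, by the definition of $\beta^n$. So the composite $K_R\simeq\Gc\simeq\Ac\to K_R$ is the identity, and $\deg$ is an equivalence. The index map is $\phi_{[R]}$.

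(b) The projection $\Fun(B\Zb,\C)^\times\to\C^\times$ has fibre $\Aut(X)$ over $X$, and the identity automorphisms supply the base points. Therefore $\Phi_{\Mc}(\C)$ is the suspension of the cofibre of $\Sb[\C^\times]\to\Sb[\Fun(B\Zb,\C)^\times]$. By \eqref{eq:yoneda}, evaluation at the automorphism $x$ of $R[x^{\pm1}]$ gives
\[
\Sigma\map(\Phi_{\Mc},\Kb)\simeq\fib\big(\Kb_{R[x^{\pm1}]}\xrightarrow{x\mapsto1}\Kb_R\big)\simeq\cofib\big(\Kb_R\to\Kb_{R[x^{\pm1}]}\big).
\]
The composite in \eqref{eq:three} sends $a$ to the transformation $(X,Y)\mapsto Y_*a-X_*a$, evaluated at $X=R[x^{\pm1}]$ as $Y$ runs along the loop $x$. Its suspension is thus induced by
\[
\alpha\circ(s\otimes\id)\colon\Sigma\Kb_R\to\Kb_{R[x^{\pm1}]}.
\]
By (K4), the cofibre above is $\Sigma\Kb_R\oplus N\Kb_R^{\oplus2}$, and this map is the inclusion of the first summand. Desuspend and apply $\Omega^\infty$.
\end{proof}

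\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $R=\Zb$ in Theorem \ref{thm:main}, and use $N\Kb_{\Zb}\simeq0$ and $K_0(\Zb)=\Zb$. The elementary case is one of the allowed choices of $U$. The restriction to idempotent complete categories is covered by \eqref{eq:kan} and Lemma \ref{lem:ic}.
\end{proof}

\begin{example}
Let $R=\Qb[\varepsilon]/(\varepsilon^2)$. The unit $1+\varepsilon x$ is a non-zero element of $NK_1(R)$. So there are natural pointed maps with no natural $A_\infty$-structure. Van der Kallen's isomorphism $K_2(A[\varepsilon]/(\varepsilon^2))\cong K_2(A)\oplus\Omega^1_{A/\Zb}$, valid for commutative $A$ containing $\frac12$ \cite{vdK}, gives $NK_2(R)\cong\Qb[x]\,dx$. So the space of natural $A_\infty$-structures on the index map has infinitely many components.
\end{example}

\subsection{Comparison}\label{sub:compare}
Take $R=\Zb$ and let $\C$ range over idempotent complete categories. Then $BK_{\C}$ is the identity component of $K^{(1)}_{\C}$, and Theorem \ref{thm:main}(a) has the following consequence.

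\begin{corollary}\label{cor:compare}
Let $\phi\colon\elTate(\C)^\times\to BK_{\C}$ be natural in $\C$. If $\phi$ sends the loop $t\in\Aut(\Zb((t)))$ to $d\in\pi_1BK_{\Zb}=\Zb$, then $\phi\simeq d\cdot\Index$. The induced $A_\infty$-maps $\Aut(V)\to K_{\C}$ are naturally equivalent as well.\qed
\end{corollary}

\begin{example}
The constructions of \cite{BGWindex} and \cite{BGWsegal} are given by the natural zig-zags
\[
\elTate(\C)^\times\xleftarrow{\simeq}|\Gr^{\le}_\bullet(\C)^\times|\to|S_\bullet(\C)^\times|
\quad\text{and}\quad
\elTate(\C)^\times\xleftarrow{\simeq}|\Gr_\bullet(\C)^\times|\to|K_{S_\bullet(\C)}|.
\]
A simplex of the middle term is a Tate object with a flag of lattices in the first case, and with an arbitrary tuple of lattices in the second. The Segal map of \cite{BGWsegal} arises from a section of the left arrow. In both cases an edge $L_0\subset L_1$ is sent to the loop $[L_1/L_0]$.

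Let $V=\Zb((t))$ and $L=\Zb[[t]]$. The loop $t$ lifts to the isomorphism $t\colon(V,L)\to(V,tL)$ followed by the edge $tL\subset L$. Its image is $[L/tL]=1$. So both zig-zags give the index map of Definition \ref{def:index}. This recovers the comparison of \cite{BGWsegal}.

Similarly, any natural equivalence $\Kb U\simeq\Sigma^n\Kb$, such as the iterate of Saito's, defines a point of $\Gc$. Its degree is the image of $[\Zb]$ under an automorphism of $K_0(\Zb)$. By Theorem \ref{thm:main}(a), this point is $\pm\Index$.
\end{example}

We finish with a model in which no higher homotopies have to be written down. Recall that a morphism $W\to V$ in Quillen's $Q$-construction \cite{Qui} is a pair of admissible sub-objects $V_0\into V_1\into V$ with an isomorphism $W\cong V_1/V_0$. We use the natural equivalence $|Q\C|\simeq BK_{\C}$ of \cite[\S1.9]{Wal}. We fix its sign so that $[X]$ is the loop $j_X^{-1}\circ i_X$, where $i_X,j_X\colon0\to X$ are given by the pairs $(0,0)$ and $(X,X)$.

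\begin{definition}
Let $\widehat Q\C\subset Q(\elTate(\C))$ be the sub-category with all objects, and with those morphisms for which $V_0\in\Pro(\C)$ and $V/V_1\in\Ind(\C)$.
\end{definition}

These morphisms are closed under composition by Theorem \ref{thm:tate}(a). They include all isomorphisms and all morphisms of $Q\C$.

\begin{theorem}\label{thm:strict}
The inclusion $Q\C\to\widehat Q\C$ is a homotopy equivalence. Under the resulting equivalence $|\widehat Q\C|\simeq BK_{\C}$, the index map is induced by the inclusion of categories
\[
\elTate(\C)^\times\longrightarrow\widehat Q\C.
\]
Thus the $A_\infty$-map \eqref{eq:intro} is the tautological map $\Aut(V)\to\Omega_V|\widehat Q\C|$.
\end{theorem}

\begin{proof}
If $X\to V$ is a morphism of $\widehat Q\C$ with $X\in\C$, then $V_0$ and $V_1$ are lattices, by Theorem \ref{thm:tate}(a). Conversely, each pair of lattices $L_0\subset L_1$ gives such a morphism, by Theorem \ref{thm:tate}(b). The comma category $Q\C/V$ is therefore equivalent to the poset of these pairs, with $(L_0,L_1)\le(L_0',L_1')$ if $L_0'\subset L_0$ and $L_1\subset L_1'$. This poset is non-empty and directed, hence contractible. Quillen's Theorem A gives the first claim.

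We obtain a natural map $\elTate(\C)^\times\to BK_{\C}$. By Corollary \ref{cor:compare} it remains to evaluate it on $t$. Let $V=\Zb((t))$ and $L=\Zb[[t]]$, and let $m\colon\Zb\to V$ be given by the pair $(tL,L)$. The morphisms $mj_{\Zb},mi_{\Zb}\colon0\to V$ are given by $(L,L)$ and $(tL,tL)$, so $t\circ mj_{\Zb}=mi_{\Zb}$. Moving the base point from $V$ to $0$ along $mj_{\Zb}$ turns the loop $t$ into
\[
(mj_{\Zb})^{-1}\circ t\circ mj_{\Zb}=j_{\Zb}^{-1}\circ i_{\Zb}=[\Zb].\qedhere
\]
\end{proof}

\begin{rmk}
This also gives a strict model for an arbitrary $n$-Tate object $V$. Put $\D=\Tate^{n-1}(\C)$ and choose $V'$ with $V\oplus V'\in\elTate(\D)$. The pointed maps $W\mapsto[W]-[V]$ and $W\mapsto[W\oplus V']-[V\oplus V']$ on $B\Aut(V)$ are homotopic. So the index of $V$, with its $A_\infty$-structure, is induced by the functor $B\Aut(V)\to\widehat Q\D$, $g\mapsto g\oplus1$. Here $\beta^{n-1}$ identifies $|\widehat Q\D|\simeq BK_{\D}$ with the identity component of $K^{(n)}_{\C}$.
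\end{rmk}

\section{Appendix}

We prove Proposition \ref{prop:beta}, using only (K1), (K3) and the categories of sequences from Paragraph \ref{subsub:seq}.

\begin{proof}[Proof of Proposition \ref{prop:beta}]
By (K1) we may assume that $\C$ is idempotent complete and that $T\C=\elTate(\C)$. By (K3) it suffices to show that $\Kb(\pi)\circ\beta_{\Kb}$ is an equivalence. Define $b\colon\Seq(\C)\to\Ind(\C)$ by $b(X)=\bigoplus_iX_it^{-i}$, and put $p(X)=X_\infty$. The objects $b(X)$ and $X_\infty((t))/X_\infty[[t]]$ differ in finitely many summands, so they are naturally isomorphic in $\Ind(\C)/\C$. We get a commutative diagram
\[
\begin{CD}
\Seq(\C,0)@>>>\Seq(\C)@>{p}>>\C\\
@V{b}VV @V{b}VV @VV{\pi\lambda}V\\
\C@>>>\Ind(\C)@>>>\Ind(\C)/\C.
\end{CD}
\]
Let $\Zb$ act by $\sigma$ on the two categories of sequences, and trivially on the others. The re-indexing isomorphism $b\sigma\cong b$ makes the diagram equivariant, with $\pi\lambda$ carrying the automorphism $t^{-1}$. Replacing $t$ by $t^{-1}$ only changes the sign of $\beta_{\Kb}$.

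By (K1), $\pi_*\Kb_{\Seq(\C)}$ is the group of sequences in $\pi_*\Kb_{\C}$ which vanish for $i\ll0$ and are constant for $i\gg0$. The subgroup of finitely supported sequences is $\pi_*\Kb_{\Seq(\C,0)}$. Hence the top row induces a fibre sequence, as does the bottom row by (K3). Moreover, both $\Kb_{\Seq(\C,0)}$ and $\Kb_{\Seq(\C)}$ are direct sums of the $\sigma$-translates of a copy of $\Kb_{\C}$. For the first, this copy comes from the sequences concentrated in degree $0$. For the second, it comes from the sequences $(\dots,0,X,X,\dots)$ beginning in degree $0$. The homotopy orbits of both spectra are therefore $\Kb_{\C}$.

Taking homotopy orbits of the top row now gives a map of fibre sequences
\[
\begin{CD}
\Kb_{\C}@>>>\Kb_{\C}@>{c}>>\Sb[B\Zb]\otimes\Kb_{\C}\\
@V{\id}VV @VVV @VVV\\
\Kb_{\C}@>>>0@>>>\Kb_{\Ind(\C)/\C},
\end{CD}
\]
in which $c$ is induced by the base point of $B\Zb$. Since the left vertical map is an equivalence, the right square is a pushout. So the right vertical map restricts to an equivalence on the summand $s\otimes\id\colon\Sigma\Kb_{\C}\to\Sb[B\Zb]\otimes\Kb_{\C}$, which is complementary to $c$. This restriction is $-\Kb(\pi)\circ\beta_{\Kb}$.
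\end{proof}

\begin{thebibliography}{BGW18b}

\bibitem[Ati68]{Ati} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968).

\bibitem[Bar16]{Bar} C. Barwick, \emph{On the algebraic $K$-theory of higher categories}, J. Topol. \textbf{9} (2016); arXiv:1204.3607.

\bibitem[BGT13]{BGT} A. J. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013); arXiv:1001.2282.

\bibitem[BGW16]{BGWtate} O. Braunling, M. Groechenig and J. Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. \textbf{16} (2016); arXiv:1402.4969.

\bibitem[BGW17]{BGWrel} O. Braunling, M. Groechenig and J. Wolfson, \emph{Relative Tate objects and boundary maps in the $K$-theory of coherent sheaves}, Homology Homotopy Appl. \textbf{19} (2017); arXiv:1511.05941.

\bibitem[BGW18a]{BGWindex} O. Braunling, M. Groechenig and J. Wolfson, \emph{The index map in algebraic $K$-theory}, Selecta Math. \textbf{24} (2018); arXiv:1410.1466.

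\bibitem[BGW18b]{BGWsegal} O. Braunling, M. Groechenig and J. Wolfson, \emph{The $A_\infty$-structure of the index map}, Ann. K-Theory \textbf{3} (2018); arXiv:1806.08766.

\bibitem[B\"uh10]{Buh} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010).

\bibitem[CDH+]{Nine} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[Efi25]{Efi} A. I. Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.

\bibitem[GO15]{GO} S. Gorchinskiy and D. Osipov, \emph{A higher-dimensional Contou-Carr\`ere symbol: local theory}, Sb. Math. \textbf{206} (2015); arXiv:1505.03829.

\bibitem[Hel19]{Hel} A. Heleodoro, \emph{Determinant map for the prestack of Tate objects}, arXiv:1907.00384.

\bibitem[Hen17]{Hen} B. Hennion, \emph{Tate objects in stable $(\infty,1)$-categories}, Homology Homotopy Appl. \textbf{19} (2017); arXiv:1606.05527.

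\bibitem[Kel96]{Kel} B. Keller, \emph{Derived categories and their uses}, Handbook of Algebra, Vol. 1, North-Holland, 1996.

\bibitem[LS16]{LS} W. L\"uck and W. Steimle, \emph{A twisted Bass--Heller--Swan decomposition for the algebraic $K$-theory of additive categories}, Forum Math. \textbf{28} (2016); arXiv:1309.1353.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Qui73]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Sai14]{Sai14} S. Saito, \emph{Higher Tate central extensions via $K$-theory and $\infty$-topos theory}, arXiv:1405.0923.

\bibitem[Sai15]{Sai15} S. Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory \textbf{9} (2015); arXiv:1203.0831.

\bibitem[Sch04]{Sch04} M. Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004).

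\bibitem[Sch06]{Sch06} M. Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006).

\bibitem[vdK71]{vdK} W. van der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris \textbf{273} (1971).

\bibitem[Wal85]{Wal} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.

\end{thebibliography}

\end{document}
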